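\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
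\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Id}{\mathbf I}
\newcommand{\tw}{c_{\mathrm{TW}}}
\newcommand{\toD}{\xrightarrow{D}}

\title{Limit Laws for Sample Canonical Directions Across the Phase Transition in High-Dimensional Spiked CCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit laws of the leading sample canonical directions in high-dimensional canonical correlation analysis with finitely many nonzero population correlations. These correlations may depend on the sample size $n$, may coincide, and may lie below, at or above the detection threshold. The data need not be Gaussian: we assume independent canonical coordinates with bounded moments. Below the threshold, the rescaled squared alignment with a population direction is asymptotically $\chi^2_1$. In the critical window it has order $n^{-1/3}$, and its limit is given by a matrix Airy--Green function. Above the window we prove a central limit theorem with a closed-form variance, valid whenever $n^{1/3}$ times the distance to the threshold tends to infinity, and we give the joint law for clusters of spikes. This extends a theorem of Pu, Zhang and Hu for a fixed, simple, supercritical spike with Gaussian data, and proves two rates predicted by Bykhovskaya and Gorin. We also obtain confidence intervals for the alignment.
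\end{abstract}

\section{Introduction}

Canonical correlation analysis (CCA) looks for the linear combinations of two centered random vectors $\mathbf x\in\mathbb R^p$ and $\mathbf y\in\mathbb R^q$ that are most strongly correlated. The squared population correlations $r_a$ and their directions $u_a$ are the eigenvalues and eigenvectors of $\Sigma_{xx}^{-1}\Sigma_{xy}\Sigma_{yy}^{-1}\Sigma_{yx}$. From $n$ independent observations one forms $S_{xx}^{-1}S_{xy}S_{yy}^{-1}S_{yx}$, with eigenvalues $l_1\ge l_2\ge\cdots$ and eigenvectors $\nu_1,\nu_2,\dots$. When $p$ and $q$ are comparable to $n$, the vector $\nu_j$ is not consistent. We ask for the distribution of its overlaps with the $u_a$.

Throughout,
\[
\langle u,\nu\rangle=u^\top\Sigma_{xx}\nu,\qquad \langle u_a,u_a\rangle=\langle\nu_j,\nu_j\rangle=1 .
\]
Thus $\langle u_a,\nu_j\rangle$ is the correlation of $u_a^\top\mathbf x$ and $\nu_j^\top\mathbf x$ on a fresh observation. In the model of \cite{PZH}, where $\Sigma_{xx}=\Id$, it is the Euclidean cosine.

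\begin{assumption}[On the dimensions]\label{as1}
The ratios $c_1=p/n$ and $c_2=q/n$ converge to positive limits whose sum is less than one.
\end{assumption}

\begin{assumption}[On the population model]\label{as2}
We have $\mathbf x=A_x\tilde{\mathbf x}$ and $\mathbf y=A_y\tilde{\mathbf y}$ with deterministic invertible matrices $A_x,A_y$. For a fixed $k$, the pairs $(\tilde x_a,\tilde y_a)$, $a\le k$, and all remaining coordinates of $\tilde{\mathbf x}$ and $\tilde{\mathbf y}$ are mutually independent. The coordinates have mean zero and variance one, and for each $\ell$ their $\ell$-th absolute moments are uniformly bounded. Finally,
\[
\E\tilde x_a\tilde y_a=\sqrt{r_a},\qquad 1-\epsilon_0\ge r_1\ge\dots\ge r_k\ge0,
\]
for a fixed $\epsilon_0>0$. The $r_a$ and all the distributions may depend on $n$. We take $u_a=A_x^{-\top}e_a$.
\end{assumption}

Every Gaussian population with $\operatorname{rank}\Sigma_{xy}\le k$ and $r_1\le1-\epsilon_0$ has this form. No ordering of $p$ and $q$ is assumed, so results for the $\mathbf y$-directions follow by symmetry. Put
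\begin{gather}
\alpha=\frac{1-c_1}{c_1},\qquad \beta=\frac{c_2}{1-c_2},\qquad r_c=\sqrt{\frac\beta\alpha},\qquad
\gamma(r)=c_1(1-c_2)\frac{(\alpha r+1)(r+\beta)}{r},\qquad d_+=\gamma(r_c),\notag\\
v(r)=(1-r)(r+\beta),\qquad \Delta(r)=\alpha r^2-\beta,\qquad d(r)=\frac{v(r)}{\Delta(r)},\qquad \theta(r)=r(\alpha r+1)(\alpha r-\beta).\label{defs}
\end{gather}

\subsection{Previous related theoretical results}

The eigenvalues are well understood. Their empirical distribution converges to Wachter's law \cite{Wachter}, whose upper edge is $d_+$. For Gaussian data, Bao, Hu, Pan and Zhou \cite{BHPZ} showed that a spike $r_a>r_c$ produces an outlier near $\gamma(r_a)$, that a spike below $r_c$ does not, and they found the fluctuations. Non-Gaussian versions are due to Ma and Yang \cite{MY} and Yang \cite{Yang2}. Bykhovskaya, Gorin and Sodin \cite{BGS} treated the critical window $r_a-r_c=O(n^{-1/3})$ by introducing the Airy--Green function.

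For the directions, the closest work is that of Pu, Zhang and Hu \cite{PZH}. For Gaussian data and a fixed simple spike $r_i>r_c$, they prove that $\langle u_i,\nu_i\rangle^2\to1/(1+d(r_i))$, with Gaussian fluctuations of order $n^{-1/2}$. For fixed $r_i<r_c$ they prove convergence to zero, without a rate. They leave open the critical and near-critical regimes and repeated spikes. Bykhovskaya and Gorin \cite{BG} study the angle between the variates $X^\top u_i$ and $X^\top\nu_i$ in $\mathbb R^n$, where $X$ is the data matrix. They find its supercritical limit, also for several spikes and for noise with Gaussian first four moments. The August 2026 version of their paper has a central limit theorem for one supercritical Gaussian spike. They predict that the angle differs from a right angle by order $n^{-1/2}$ below the threshold and by order $n^{-1/6}$ at the threshold.

Our limit laws have relatives in other ensembles. Critical overlaps were found by Bao and Wang \cite{BW} for the deformed GUE, and by Bao, Wang and Zhu \cite{BWZ} for the deformed GOE and Gaussian $\beta$-ensembles. The expression of a critical overlap through the derivative of an Airy--Green function comes from \cite{BWZ}. A $\chi^2_1$ law for non-outlier principal components was proved in \cite{BKYY}. Overlapping outliers of Wigner matrices were described by a finite random matrix in \cite{KY}.

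\subsection{Contributions and Overview of Results}

Theorem~\ref{th1} treats the directions of outliers, and Theorem~\ref{th2} treats the directions at the edge of the bulk. Every sequence of models has a subsequence along which each $\nu_j$, with $j$ fixed, is covered by one of them. So there is no condition on the gaps between the spikes, or between a spike and $r_c$. For one spike $r$ the results are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
$n^{1/3}(r-r_c)$ & order of $\langle u_1,\nu_1\rangle^2$ & limit law\\ \hline
$\to-\infty$ & $n^{-1}(r_c-r)^{-2}$ & $\chi_1^2$\\
converges & $n^{-1/3}$ & reciprocal slope of the Airy--Green function\\
$\to+\infty$ & $r-r_c$ & Gaussian, on the scale $(n(r-r_c))^{-1/2}$\\ \hline
\end{tabular}
\end{center}
The edge laws do not depend on the distribution of the coordinates. The outlier laws depend on it only through fourth cumulants of the signal pairs, and this dependence disappears as $r\downarrow r_c$. The eigenvalue limits in the theorems are included to obtain joint laws; for the eigenvalues alone, see the works cited above.

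We start from the Schur complement used in \cite{BHPZ,PZH}. For Gaussian noise we write it exactly in terms of a $2k\times2k$ matrix of quadratic forms. A loop equation, in the spirit of \cite{BMP}, controls the traces without logarithmic losses. This is what closes the gap between the critical and supercritical regimes. A single Green function comparison, based on the local law of \cite{Yang1,MY}, then removes the Gaussian assumption in all regimes. Besides resolvent entries, it covers the two-resolvent quantity that gives the length of a canonical direction.

We do not treat growing $k$, spikes tending to one, or minimal moment assumptions. For the Euclidean angle with $\Sigma_{xx}\ne\Id$ we prove only the first-order limit.

\subsection{Organization and notation}

Section~\ref{s:main} states the results, and Section~\ref{s:est} gives confidence intervals. Section~\ref{s:proof} derives the theorems from five lemmas. One of these is quoted, and the others are proved in Sections~\ref{s:lem} and~\ref{s:comp}. Section~\ref{s:cor} proves the remaining statements.

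We write $\|\cdot\|$ for the Euclidean and operator norms, and $n_+(\cdot)$ for the number of positive eigenvalues. The transpose $\top$ involves no conjugation. The notation $\xi\prec\xi'$, or $\xi=O_\prec(\xi')$, means that $\mathbb P(|\xi|>n^\epsilon\xi')\le n^{-D}$ for all fixed $\epsilon,D>0$ and large $n$. A GOE matrix has independent centered Gaussian entries $Z_{ab}=Z_{ba}$ of variance $1+\delta_{ab}$. Every eigenvector, including those of the limiting objects, is given an independent uniformly random sign.

\section{Main Results}\label{s:main}

Assumptions~\ref{as1} and~\ref{as2} are in force from now on. Define
\[
\varpi_j=(\langle u_a,\nu_j\rangle)_{a\le k},\qquad \xi_j=\frac{\varpi_j}{\|\varpi_j\|},\qquad T_j=\frac1{\|\varpi_j\|^2}-1,\qquad v_a(r)=v(r_a)+(r_a-r)^2 .
\]
Then $T_j$ is the squared tangent of the angle between $\nu_j$ and the signal space, and $\langle u_a,\nu_j\rangle=\xi_{ja}/\sqrt{1+T_j}$. For $l_j>d_+$ let $\hat r_j>r_c$ solve $\gamma(\hat r_j)=l_j$.

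We first describe the outliers. With the functions in \eqref{defs} evaluated at $r\in(r_c,1)$, put
\begin{equation}\label{sig}
\begin{gathered}
\sigma_{11}=(1-r)^2(2r+\beta)+\frac{v^2}{\Delta},\qquad
\sigma_{12}=\sigma_{21}=r(1-r)+\frac{v\theta}{\Delta^2},\\
\sigma_{22}=1+d+\frac{2\theta^2}{\Delta^3}-\frac{(1-r+\alpha r-\beta)\theta}{\Delta^2},\qquad
\omega_a=r(1-r)^2+(1-r+d)\,v_a(r).
\end{gathered}
\end{equation}
The fourth cumulants of the $a$-th signal pair enter through the $2\times2$ matrix
\[
\mathfrak c^a=\Cov\begin{pmatrix}2\sqrt{r_a}\,\tilde x_a\tilde y_a-r_a(\tilde x_a^2+\tilde y_a^2)\\ \tilde x_a^2\end{pmatrix}
-\begin{pmatrix}4r_a(1-r_a)^2&2r_a(1-r_a)\\2r_a(1-r_a)&2\end{pmatrix},
\]
which vanishes for a Gaussian pair.

\begin{theorem}[Directions of outliers]\label{th1}
Fix $i\le k$ and suppose that $r=r_i$ satisfies $n^{1/3}(r-r_c)\to\infty$. Pass to a subsequence along which $\sqrt{n/\sigma_{11}}\,(r_a-r)\to t_a\in[-\infty,\infty]$ for every $a$ and the limits in \eqref{covZ} exist. Let $I=\{a:|t_a|<\infty\}$. Let $Z^1,Z^2$ be centered, jointly Gaussian, symmetric $I\times I$ matrices such that the pairs $(Z^1_{ab},Z^2_{ab})$, $a\le b$, are independent and
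\begin{equation}\label{covZ}
\Cov(Z^s_{ab},Z^t_{ab})=\lim_n\frac{(1+\delta_{ab})\sigma_{st}+\delta_{ab}\mathfrak c^a_{st}}{\sqrt{\sigma_{ss}\sigma_{tt}}}.
\end{equation}
Let $(\Theta_j,o_j)_{j\in I}$ be the eigenvalues, in decreasing order, and the unit eigenvectors of $\diag(t_a)_{a\in I}+Z^1$. Then, jointly over $j\in I$ and $a\notin I$,
\begin{align*}
\sqrt{n/\sigma_{11}}\,(\hat r_j-r)&\toD\Theta_j, &
\sqrt{n/\sigma_{22}}\,\Big(\frac{T_j}{d(\hat r_j)}-1\Big)&\toD o_j^\top Z^2o_j,\\
(\xi_{jb})_{b\in I}&\toD o_j, &
\sqrt{n/\omega_a}\,(r-r_a)\,\xi_{ja}&\toD\mathsf g_{ja},
\end{align*}
where the $\mathsf g_{ja}$ are i.i.d.\ $\cN(0,1)$, independent of $(Z^1,Z^2)$ and of the $o_j$.
\end{theorem}

For an exactly repeated spike with Gaussian signal pairs, $Z^1$ is a GOE matrix and $(o_j)$ is a Haar orthonormal basis.

We turn to the edge. Let $\fa_1>\fa_2>\cdots$ be the Airy$_1$ point process, and let $g_1,g_2,\dots$ be independent $\cN(0,\Id_k)$ vectors, independent of it. Define
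\begin{equation}\label{AG}
\cG(\zeta)=\lim_{x\to\infty}\bigg(\sum_{\fa_j>-x}\frac{g_jg_j^\top}{\zeta-\fa_j}-\frac2\pi\sqrt x\,\Id\bigg).
\end{equation}
For a fixed unit vector $o$, the function $o^\top\cG o$ is the Airy--Green function of \cite{BGS}. By \cite[Theorem 8.1 and Proposition 8.3]{BGS} and polarization, almost surely the limit exists locally uniformly off the poles, and
\begin{equation}\label{AGinf}
\cG(\zeta)+\sqrt\zeta\,\Id\to0\qquad\text{as }|\zeta|\to\infty,\ \re\zeta\ge0 .
\end{equation}
Put
\[
v_c=v(r_c),\qquad \tau=\Big(\frac{\alpha r_c}{v_c^2}\Big)^{1/3},\qquad
\tw=\frac{(1-c_1)(1-c_2)}{r_c\tau^2}=\bigg(\frac{d_+^2(1-d_+)^2}{\sqrt{c_1c_2(1-c_1)(1-c_2)}}\bigg)^{1/3}.
\]

\begin{theorem}[Directions at the edge]\label{th2}
Suppose that $\tau n^{1/3}(r_a-r_c)\to w_a\in[-\infty,\infty]$ for every $a\le k$. Let $k_+=\#\{a:w_a=+\infty\}$ and $\cC=\{a:|w_a|<\infty\}$, and put
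\[
\cF(\zeta)=\diag(w_a)_{a\in\cC}+\cG_{\cC\cC}(\zeta).
\]
If $\cC\neq\emptyset$, let $\Lambda_1>\Lambda_2>\cdots$ be the zeros of $\det\cF$, and let $\psi_j$ span $\ker\cF(\Lambda_j)$, with $-\psi_j^\top\cF'(\Lambda_j)\psi_j=1$. If $\cC=\emptyset$, let $\Lambda_j=\fa_j$. Then, jointly over all $a\le k$ and any finite set of $j\ge1$,
\begin{align*}
n^{2/3}(l_{k_++j}-d_+)/\tw&\toD\Lambda_j,\\
\frac{n^{1/6}}{\tau\sqrt{v_c}}\,\langle u_a,\nu_{k_++j}\rangle&\toD\psi_{ja}\qquad(a\in\cC),\\
\frac{\sqrt n\,(r_a-r_c)}{\sqrt{v_a(r_c)}}\,\langle u_a,\nu_{k_++j}\rangle&\toD\mathsf g_{ja}\qquad(a\notin\cC),
\end{align*}
where the $\mathsf g_{ja}$ are i.i.d.\ $\cN(0,1)$, independent of $(\Lambda_j,\psi_j)_{j\ge1}$.
\end{theorem}

\begin{corollary}[One spike]\label{cor1}
Let $k=1$ and $r=r_1$.
\begin{enumerate}
\item[(i)] If $n^{1/3}(r-r_c)\to-\infty$, then
$\displaystyle\frac{n\langle u_1,\nu_1\rangle^2}{1+v(r)/(r_c-r)^2}\toD\chi_1^2$.
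\item[(ii)] If $\tau n^{1/3}(r-r_c)\to w\in\mathbb R$, then
$\displaystyle\frac{n^{1/3}\langle u_1,\nu_1\rangle^2}{\tau^2v_c}\toD-\frac1{\cG'(\Lambda_1)}$,
where $\Lambda_1$ is the largest solution of $\cG(\zeta)=-w$.
\item[(iii)] If $n^{1/3}(r-r_c)\to+\infty$, then, with $d=d(r)$ and $d'=d'(r)$,
\begin{gather*}
\frac{\sqrt n\,(1+d)^2}{\sigma}\Big(\langle u_1,\nu_1\rangle^2-\frac1{1+d}\Big)\toD\cN(0,1),\\
\sigma^2=2\big(d'^2\sigma_{11}+2dd'\sigma_{12}+d^2\sigma_{22}\big)+(d',d)\,\mathfrak c^1(d',d)^\top .
\end{gather*}
\end{enumerate}
For general $k$, part (iii) holds for $\langle u_i,\nu_i\rangle^2$, with $r=r_i$ and $\mathfrak c^i$, whenever $r_i$ stays a fixed distance from the other spikes.
\end{corollary}

\begin{remark}
For Gaussian data and fixed $r$, part (iii) is the central limit theorem of \cite{PZH}, with the variance in closed form. At $(c_1,c_2,r)=(0.5,0.3,0.8)$, their expression and ours both give $\sigma^2\approx90.9$. At $r=0$, part (i) gives $p\langle u_1,\nu_1\rangle^2\toD\chi_1^2$, as for a uniformly distributed unit vector.
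\end{remark}

The next result proves the predictions of \cite{BG}, in their Gaussian setting, and identifies the limits.

\begin{corollary}[Canonical variates]\label{cor2}
Let the data be Gaussian, let $k=1$, and let $\vartheta$ be the angle between $X^\top u_1$ and $X^\top\nu_1$. In cases (i) and (ii) of Corollary~\ref{cor1}, respectively,
\[
\frac{n(1-c_1)(r_c-r)^2}{v(r)}\cos^2\vartheta\toD\chi_1^2,\qquad
\frac{n^{1/3}(1-c_1)}{\tau^2v_c}\cos^2\vartheta\toD-\frac1{\cG'(\Lambda_1)} .
\]
\end{corollary}

\begin{corollary}[Euclidean alignment]\label{cor3}
In Theorem~\ref{th1}, suppose that $I=\{i\}$, that $\liminf(r_i-r_c)>0$, and that $\|\Sigma_{xx}\|$ and $\|\Sigma_{xx}^{-1}\|$ are bounded. Then
\[
\frac{(u_i^\top\nu_i)^2}{\|u_i\|^2\|\nu_i\|^2}=\bigg(1+d(r_i)\frac{\tr\Sigma_{xx}^{-1}}{p\|u_i\|^2}\bigg)^{-1}+o_p(1).
\]
\end{corollary}

\section{Estimation of the Squared Alignment}\label{s:est}

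The plug-in estimator $1/(1+d(\hat r_i))$ was proposed in \cite{PZH}. It fluctuates on the same scale as the alignment and is correlated with it. A confidence interval therefore needs the law of their difference.

\begin{proposition}\label{pro1}
In Theorem~\ref{th1}, suppose that $I=\{i\}$. Then
\[
\frac{\sqrt n\,\log\big(T_i/d(\hat r_i)\big)}{\sqrt{2\sigma_{22}(\hat r_i)+\E\tilde x_i^4-3}}\toD\cN(0,1).
\]
In particular, let $\tilde x_i$ be Gaussian, let $z_*$ be a two-sided standard normal quantile, and put $\hat s=z_*\sqrt{2\sigma_{22}(\hat r_i)/n}$. Then
\[
\bigg[\frac1{1+d(\hat r_i)e^{\hat s}},\ \frac1{1+d(\hat r_i)e^{-\hat s}}\bigg]
\]
contains $\|\varpi_i\|^2$ with probability tending to the nominal level.
\end{proposition}

For $k=1$ this is an interval for $\langle u_1,\nu_1\rangle^2$, valid throughout the range $n^{1/3}(r-r_c)\to\infty$. In the numerical example above, the limiting variance of $\sqrt n(T_1-d(\hat r_1))$ is $2d^2\sigma_{22}\approx150.9$. An interval based on $\sigma^2\approx90.9$ would be too short.

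\section{Proof of Main Theorems}\label{s:proof}

\subsection{Schur Complement Reduction}

The substitution $\nu\mapsto A_x^\top\nu$ preserves all overlaps, so we assume that $A_x$ and $A_y$ are identities. Scale the data matrices by $n^{-1/2}$ and split off their first $k$ rows:
\[
X=\binom{X_1}{W},\qquad Y=\binom{Y_1}{Y_2},\qquad R=\diag(r_1,\dots,r_k).
\]
The noise $W$ is independent of $(X_1,Y)$. Each of $X$ and $Y$ has independent entries, so their singular values lie in a fixed compact subset of $(0,\infty)$ with probability $1-O(n^{-D})$ for every $D$. We use this without further comment. Let $P$ be the projection onto the row space of $Y$. Define
\begin{gather*}
D(z)=W(P-z)W^\top,\qquad F(z)=-D(z)^{-1}W(P-z)X_1^\top,\qquad U(z)=X_1^\top+W^\top F(z),\\
M(z)=X_1(P-z)U(z),\qquad N(z)=F(z)^\top F(z),\qquad N_E(z)=F(z)^\top EF(z).
\end{gather*}
Here $E$ always denotes a deterministic real symmetric matrix of bounded norm. The zeros $\lambda_1\ge\lambda_2\ge\cdots$ of $\det D$ are the squared sample canonical correlations of the independent pair $(W,Y)$.

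The matrix $M(z)$ is the Schur complement of $D(z)$ in $X(P-z)X^\top$. If $l_j\notin\{\lambda_1,\lambda_2,\dots\}$, the eigenvector equation gives $\nu_j=(\varpi_j,F(l_j)\varpi_j)$, and hence
\begin{equation}\label{eig}
M(l_j)\xi_j=0,\qquad T_j=\xi_j^\top N(l_j)\xi_j .
\end{equation}
Additivity of inertia gives, for real $z\notin\{\lambda_1,\lambda_2,\dots\}$,
\begin{equation}\label{inertia}
\#\{j:l_j>z\}=\#\{j:\lambda_j>z\}+n_+(M(z)).
\end{equation}
Moreover, with $b_j=\|X^\top\nu_j\|^2$,
\begin{equation}\label{spec}
\big(X(P-z)X^\top\big)^{-1}=\sum_j\frac{\nu_j\nu_j^\top}{b_j(l_j-z)} .
\end{equation}
The upper left $k\times k$ blocks of this matrix and of its square are $M^{-1}$ and $M^{-1}(\Id+N)M^{-1}$.

Since $W(P-z)U(z)=0$, we have
\begin{equation}\label{diff}
M(z)-M(z')=-(z-z')U(z')^\top U(z),\qquad U(z)=\big(\Id+(z-z')W^\top D(z)^{-1}W\big)U(z').
\end{equation}
In particular $M'=-U^\top U$ and $\im M(z')=-\im z'\,U(z')^*U(z')$. For $\im z'>0$ it follows that
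\begin{equation}\label{normal}
\|U(z)\|^2\le\Big(1+\frac{|z-z'|}{\min_j|z-\lambda_j|}\Big)^2\frac{\|\im M(z')\|}{\im z'},\qquad \|F(z)\|\le C(1+\|U(z)\|).
\end{equation}
These bounds will let us pass from complex spectral parameters to the real axis.

\subsection{Technical Lemmas}

The map $\gamma$ is conformal from $\{|\rho|>r_c\}$ onto the complement of the interval $[\gamma(-r_c),d_+]$, and it preserves the upper half-plane. We write $z=\gamma(\rho)$, and note that
\begin{equation}\label{jouk}
z-d_+=(1-c_1)(1-c_2)\frac{(\rho-r_c)^2}{\rho},\qquad 1-z=c_1(1-c_2)\frac{(1-\rho)(\alpha\rho-\beta)}{\rho}.
\end{equation}
Put $h(\rho)=c_1^2(1-c_2)\theta(\rho)/\rho^3$ and $h_c=h(r_c)$. For arbitrary constants $c,C>0$ let
\[
\mathcal D=\{z:d_+-Cn^{-2/3}\le\re z\le1-c,\ cn^{-2/3}\le\im z\le1\},\qquad \kappa(z)=|z-d_+|,\qquad \Psi(z)=\frac1{n^{1/2}\kappa^{1/4}} .
\]

The first lemma is quoted. Part (a) is \cite[Theorem 2.5]{Yang1}. Part (b) is the anisotropic local law of \cite{Yang1}, together with its version outside the bulk in \cite{MY}.

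\begin{lemma}[Null model]\label{l:null}
Let $W',Y'$ be independent matrices with $p+O(1)$ and $q+O(1)$ rows and $n$ columns. Suppose that the entries of $\sqrt nW'$ and $\sqrt nY'$ are independent and centered, with variance one and uniformly bounded moments of each order.
\begin{enumerate}
\item[(a)] Their squared sample canonical correlations satisfy $|\lambda'_1-d_+|\prec n^{-2/3}$, and $(n^{2/3}(\lambda'_j-d_+)/\tw)_j$ converges to $(\fa_j)_j$ in finite-dimensional distributions.
\item[(b)] Let
\[
\mathbb G(z)=\begin{pmatrix}0&W'\oplus Y'\\(W'\oplus Y')^\top&\Big(\begin{smallmatrix}z\Id&\sqrt z\,\Id\\\sqrt z\,\Id&z\Id\end{smallmatrix}\Big)^{-1}\end{pmatrix}^{-1},
\]
viewed as a $4\times4$ block matrix. Then $u^\top(\mathbb G-\Pi)u'\prec\Psi$, uniformly in $z\in\mathcal D$ and deterministic unit vectors $u,u'$. The matrix $\Pi(z)$ is deterministic and bounded. Its nonzero blocks are the diagonal ones and the blocks $(3,4)$ and $(4,3)$, and each is a multiple of the identity. The multiple in block $(4,4)$ is $c_1(1-c_2)^2(\rho+\beta)(\alpha\rho-\beta)/\rho$, which is bounded away from zero on $\mathcal D$.
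\end{enumerate}
\end{lemma}

\begin{lemma}[Comparison]\label{l:comp}
Take a fixed number of deterministic points $z\in\mathcal D$ and matrices $E$. Let $\cY$ list the real and imaginary parts of the entries of $M(z)/\Psi(z)$ and $\kappa(z)N_E(z)/\Psi(z)$. Let $\cY^{\mathrm G}$ be the same vector when $W$ is replaced by an independent matrix with i.i.d.\ $\cN(0,1/n)$ entries. If the functions $H_n$ and their first five derivatives are uniformly bounded, then, for every $\epsilon>0$,
\[
\E H_n(\cY)-\E H_n(\cY^{\mathrm G})=O(n^{-1/6+\epsilon}).
\]
\end{lemma}

The functions $H_n$ may contain arbitrary deterministic centerings. For the outliers we use
\[
\cM(\rho)=\frac{M(z)}{h(\rho)}-(R-\rho),\qquad
\cL(\rho)=\frac{N(z)}{d(\rho)}-\frac{v'(\rho)}{v(\rho)h(\rho)}M(z)-\Id,\qquad z=\gamma(\rho).
\]
In the setting of Theorem~\ref{th1} we write $\delta=r-r_c$, $\Psi=(n\delta)^{-1/2}$ and $\varepsilon_n=\Psi/\delta$, so that $\varepsilon_n\to0$. By \eqref{jouk}, $\kappa(\gamma(r))\asymp\delta^2$ and $\Psi(\gamma(r))\asymp\Psi$.

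\begin{lemma}[Expansion near an outlier]\label{l:out}
In the setting of Theorem~\ref{th1}, the following hold for a small constant $c_0>0$.
\begin{enumerate}
\item[(a)] If $\tr E=0$, then $\sup_{|\rho-r|\le c_0\delta}\big(\|\cM(\rho)\|/\delta+\|\cL(\rho)\|+\delta\|N_E(\gamma(\rho))\|\big)=o_p(1)$.
\item[(b)] $\cM(r)=O_p(\Psi)$ and $\cL(r)=O_p(\varepsilon_n)$. Jointly,
\[
\sqrt{n/\sigma_{11}}\,\cM_{II}(r)\toD Z^1,\qquad \sqrt{n/\sigma_{22}}\,\cL_{II}(r)\toD Z^2,\qquad \sqrt{n/\omega_a}\,\cM_{ab}(r)\toD\mathsf g'_{ab}
\]
for $a\notin I$ and $b\in I$, where the $\mathsf g'_{ab}$ are i.i.d.\ $\cN(0,1)$ and independent of $(Z^1,Z^2)$.
\item[(c)] $\sigma_{11}\asymp\omega_a\asymp\delta^{-1}$ and $\sigma_{22}\asymp\delta^{-3}$. The covariance matrices \eqref{covZ} are nonsingular.
\end{enumerate}
\end{lemma}

By Cauchy's estimate, part (a) implies that, uniformly in $|\rho-r|\le C\Psi$,
\begin{equation}\label{equi}
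\cM(\rho)-\cM(r)=o_p(\Psi),\qquad \cL(\rho)-\cL(r)=o_p(\varepsilon_n).
\end{equation}

At the edge we write $z=d_++\tw n^{-2/3}\zeta$ and $V=\diag(v_a(r_c)/v_c)$, and we use
\[
\cG_n(\zeta)=\tau n^{1/3}V^{-1/2}\Big(\frac{M(z)}{h_c}-R+r_c\Big)V^{-1/2},\qquad
\cN_n(\zeta)=\tau^2v_cn^{-1/3}V^{-1/2}(\Id+N(z))V^{-1/2}.
\]

\begin{lemma}[Convergence at the edge]\label{l:edge}
Every subsequence has a further subsequence along which the models can be coupled with $\cG$ so that, almost surely, $n^{2/3}(\lambda_j-d_+)/\tw\to\fa_j$ for every $j$, and $\cG_n\to\cG$ and $\cN_n\to-\cG'$ locally uniformly on $\mathbb C\setminus\{\fa_1,\fa_2,\dots\}$.
\end{lemma}

\begin{lemma}[Zeros of the limit]\label{l:zeros}
Let $\cC\ne\emptyset$. Almost surely, $\det\cF$ has a pole at each $\fa_j$, its zeros are real and form a sequence $\Lambda_1>\Lambda_2>\cdots$, and each $\ker\cF(\Lambda_j)$ is one-dimensional. For real $\zeta$ that is neither a zero nor a pole,
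\begin{equation}\label{count}
\#\{j:\Lambda_j>\zeta\}=\#\{j:\fa_j>\zeta\}+n_+(\cF(\zeta)).
\end{equation}
\end{lemma}

\subsection{Proofs of Main Results}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\varsigma=\sqrt{\sigma_{11}/n}\asymp\Psi$ and $\rho=r+t\varsigma$. By \eqref{equi}, uniformly for bounded real $t$,
\begin{equation}\label{local}
\frac{M(\gamma(\rho))}{h(\rho)\varsigma}=\frac{R-r}{\varsigma}-t+\frac{\cM(r)}{\varsigma}+o_p(1).
\end{equation}
The diagonal entries with $a<\min I$ tend to $+\infty$, and those with $a>\max I$ tend to $-\infty$. All other entries are tight, and the $I\times I$ block converges in law to $\diag(t_a)+Z^1-t$. The $\Theta_j$ are almost surely distinct, because $Z^1$ has a density.

By Lemma~\ref{l:null}(a), with probability tending to one no $\lambda_j$ exceeds $\gamma(\rho)$. Hence \eqref{inertia} and \eqref{local} give $(\hat r_j-r)/\varsigma\toD\Theta_j$ for $j\in I$, jointly with the convergence in Lemma~\ref{l:out}(b).

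Now use $M(l_j)\xi_j=0$. Its rows outside $I$ show that $\xi_{ja}=o_p(1)$ for $a\notin I$. Its rows in $I$ then show that $(\xi_{jb})_{b\in I}\toD o_j$. Returning to a row $a\notin I$, we get
\[
(1+o_p(1))(r-r_a)\xi_{ja}=\sum_{b\in I}\cM_{ab}(r)\xi_{jb}+o_p(\Psi).
\]
So $\sqrt{n/\omega_a}\,(r-r_a)\xi_{ja}\toD\sum_b\mathsf g'_{ab}o_{jb}$. The $o_j$ are orthonormal and independent of $\mathsf g'$. These limits are therefore i.i.d.\ standard normal, conditionally on $(Z^1,Z^2)$ and the $o_j$.

Finally, \eqref{eig} and the definition of $\cL$ give the exact identity
\[
\frac{T_j}{d(\hat r_j)}-1=\xi_j^\top\cL(\hat r_j)\xi_j .
\]
The remaining limit follows from \eqref{equi} and Lemma~\ref{l:out}(b),(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
It suffices to work in the coupling of Lemma~\ref{l:edge}. Put $w_{a,n}=\tau n^{1/3}(r_a-r_c)v_c/v_a(r_c)$ and $\cW_n=\diag(w_{a,n})$. Then $w_{a,n}\to w_a$ and
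\[
\cW_n+\cG_n(\zeta)=\tau n^{1/3}h_c^{-1}V^{-1/2}M(z)V^{-1/2}.
\]
If the real number $\zeta$ is not one of the $\fa_j$ or $\Lambda_j$, then $n_+(M(z))=k_++n_+(\cF(\zeta))$ for large $n$. Comparing \eqref{inertia} with \eqref{count}, we obtain
\[
\Lambda_{j,n}:=n^{2/3}(l_{k_++j}-d_+)/\tw\to\Lambda_j .
\]
Fix $j$. Take a small closed disc centered at $\Lambda_j$ that contains no other point of $\{\Lambda_1,\Lambda_2,\dots\}\cup\{\fa_1,\fa_2,\dots\}$. For large $n$ it contains exactly one rescaled sample eigenvalue, namely $\Lambda_{j,n}$.

Let $\mathcal S_n$ be diagonal, with entries $1$ for $a\in\cC$ and $w_{a,n}$ for $a\notin\cC$. Uniformly on the boundary circle,
\[
\cB_n:=(\cW_n+\cG_n)^{-1}\mathcal S_n\to\cB_\infty:=\begin{pmatrix}\cF&\cG_{\cC\cC^c}\\0&\Id\end{pmatrix}^{-1}.
\]
Hence both $-\cB_n^\top\cG_n'\cB_n$ and $\cB_n^\top\cN_n\cB_n$ converge uniformly on the circle to $-\cB_\infty^\top\cG'\cB_\infty$. By \eqref{spec}, these two functions have a single pole in the disc, at $\Lambda_{j,n}$. We use the identity
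\begin{equation}\label{const}
(1-c_1)\tw=\tau h_cv_c,
\end{equation}
which follows from $\theta(r_c)=\alpha r_cv_c$. It shows that their coefficients of $(\zeta-\Lambda_{j,n})^{-2}$ are, respectively,
\begin{equation}\label{coef}
\frac{1-c_1}{b_{k_++j}}\,\tilde\psi_n\tilde\psi_n^\top\quad\text{and}\quad\Big(\frac{1-c_1}{b_{k_++j}}\Big)^2\tilde\psi_n\tilde\psi_n^\top,\qquad
\tilde\psi_n=\frac{n^{1/6}}{\tau\sqrt{v_c}}\,\mathcal S_nV^{1/2}\varpi_{k_++j}.
\end{equation}

The corresponding coefficient of the limit is $\tilde\psi\tilde\psi^\top$, for the following nonzero vector $\tilde\psi$. If $\cC=\emptyset$, then $\cB_\infty=\Id$ and $\tilde\psi=g_j$. Otherwise $\cF(\zeta)^{-1}=\psi_j\psi_j^\top/(\Lambda_j-\zeta)+O(1)$, and
\[
\tilde\psi=\big(\psi_j,\ -\cG_{\cC^c\cC}(\Lambda_j)\psi_j\big).
\]
Multiply by $\zeta-\Lambda_{j,n}$ and integrate over the circle. Both matrices in \eqref{coef} then converge to $\tilde\psi\tilde\psi^\top$. Therefore
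\begin{equation}\label{length}
b_{k_++j}-(1-c_1)\to0,\qquad \tilde\psi_n\to\tilde\psi\ \text{ up to sign}.
\end{equation}
The coordinates of $\tilde\psi_n$ are the normalized overlaps in the theorem, up to a factor $1+o(1)$ when $a\in\cC$.

It remains to identify the coordinates outside $\cC$ when $\cC\ne\emptyset$. They are
\[
-\sum_ig_{ia}\,y_{ji},\qquad y_{ji}=\frac{g_{i,\cC}^\top\psi_j}{\Lambda_j-\fa_i}.
\]
We have $\sum_iy_{ji}^2=-\psi_j^\top\cF'(\Lambda_j)\psi_j=1$. For $j\ne j'$,
\[
\sum_iy_{ji}y_{j'i}=\frac{\psi_j^\top\big(\cF(\Lambda_{j'})-\cF(\Lambda_j)\big)\psi_{j'}}{\Lambda_j-\Lambda_{j'}}=0 .
\]
The variables $g_{ia}$ with $a\notin\cC$ are independent of $\cF$. So, given $\cF$, these coordinates are i.i.d.\ standard normal.
\end{proof}

\section{Proofs of Technical Lemmas}\label{s:lem}

\subsection{The Gaussian representation}\label{ss:gauss}

In this subsection $W$ is Gaussian, while $(X_1,Y)$ is as in Assumption~\ref{as2}. Let
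\[
A=X_1PX_1^\top,\qquad B=X_1(\Id-P)X_1^\top,\qquad S=A+B,\qquad \mathsf T=\binom{A^{1/2}}{B^{1/2}} .
\]
Given $(X_1,Y)$, choose an orthonormal basis of $\mathbb R^n$ in which
\[
X_1=(\mathsf T^\top,0),\qquad P-z=J\oplus(P_0-z),\qquad J=\diag\big((1-z)\Id_k,-z\Id_k\big).
\]
Here $P_0$ is a fixed projection of rank $q-k$ in dimension $n-2k$. In this basis $W=(W_1,W_0)$, where $W_1$ has $2k$ columns. It still has i.i.d.\ Gaussian entries and is independent of $\mathsf T$. Put
\[
\Phi=\big(W_0(P_0-z)W_0^\top\big)^{-1},\qquad K_\ell=W_1^\top\Phi^\ell W_1 .
\]
The Woodbury identity gives $F=-\Phi W_1(J^{-1}+K_1)^{-1}\mathsf T$ and
\begin{equation}\label{rep}
M=\mathsf T^\top(J^{-1}+K_1)^{-1}\mathsf T,\qquad N=\mathsf T^\top(J^{-1}+K_1)^{-1}K_2(J^{-1}+K_1)^{-1}\mathsf T .
\end{equation}
By the classical decomposition of two Wishart matrices \cite{Muirhead},
\begin{equation}\label{haar}
\Phi=S_0^{-1/2}O\diag\big((\lambda_j^0-z)^{-1}\big)O^\top S_0^{-1/2},
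\end{equation}
where $S_0=W_0W_0^\top$, the Haar orthogonal matrix $O$, and $(\lambda^0_j)_{j\le p-k}$ are independent. The $\min(p,q)-k$ nonzero $\lambda^0_j$ have joint density proportional to
\begin{equation}\label{jac}
\prod_{i<j}|\lambda_i-\lambda_j|\prod_j\lambda_j^{(|p-q|-1)/2}(1-\lambda_j)^{(n-p-q-1)/2}.
\end{equation}
Lemma~\ref{l:null}(a) applies to them. Define
\begin{gather*}
m_n(z)=\frac1n\sum_{j\le p-k}\frac1{\lambda_j^0-z},\qquad f(z)=-\frac{c_1}{\rho h(\rho)},\qquad m(z)=(1-c_1)f(z),\\
\Omega=\diag\big((1-\rho)\Id_k,\,-(\rho+\beta)\Id_k\big).
\end{gather*}
Substitution gives, with $h$, $v$ and $v'$ evaluated at $\rho$,
\begin{equation}\label{Om}
(J^{-1}+f)^{-1}=h\Omega,\qquad \Omega^2=v'\Omega+v,\qquad \mathsf T^\top\Omega\mathsf T=(1-\rho)S-(1+\beta)B .
\end{equation}

\begin{lemma}\label{l:jac}
For $d_+\le\re z\le1-c$ and $0<\eta=\im z\le1$,
\[
\big(\E|m_n(z)-m(z)|^2\big)^{1/2}\le C\kappa/(n\eta^2).
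\]
\end{lemma}

\begin{proof}
We follow the idea of \cite{BMP}, and omit the superscript of $\lambda_j^0$. Put
\[
t_n=\frac1n\sum_j\frac{\lambda_j}{\lambda_j-z}=zm_n+\frac{p-k}n,\qquad t=zm+c_1=-\frac{\beta}{\alpha\rho-\beta},\qquad \tilde t=-\frac\rho{1-\rho}.
\]
By \eqref{jouk},
\[
\cP(x):=(1-z)x^2+(z-c_1-c_2)x+c_1c_2=(1-z)(x-t)(x-\tilde t).
\]
We have $|\rho-r_c|\asymp\sqrt\kappa$, and so $|t-\tilde t|+\im t\le C\sqrt\kappa$. Also
\[
\eta=(1-c_1)(1-c_2)\im\rho\,(1-r_c^2/|\rho|^2)\le C\sqrt\kappa\,\im\rho,
\]
so $\im\tilde t\le-c\eta/\sqrt\kappa$. Let $L=|t_n-t|$ and $L_+=L+\sqrt\kappa$. Since $\im t_n\ge0$, we get $L_+\le C(\kappa/\eta)|t_n-\tilde t|$. Thus
\begin{equation}\label{stab}
|\cP(t_n)|\ge c\,\frac\eta\kappa LL_+,\qquad |\cP'(t_n)|\le CL_+,\qquad \sum_j\frac1{|\lambda_j-z|^2}\le Cn\Big(1+\frac{\im t_n}\eta\Big)\le\frac{CnL_+}\eta .
\end{equation}

Let $\varphi(\lambda)=\lambda(1-\lambda)/(\lambda-z)=z(1-z)/(\lambda-z)+1-z-\lambda$, and let $\varrho$ be the density \eqref{jac}. The sums below run over the nonzero $\lambda_j$. Symmetrizing the Vandermonde term and using
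\[
\frac{\varphi(\lambda)-\varphi(\lambda')}{\lambda-\lambda'}=-\frac{z(1-z)}{(\lambda-z)(\lambda'-z)}-1,
\]
we find
\[
-2z\sum_j\frac{\partial_j(\varphi(\lambda_j)\varrho)}{\varrho}=n^2\cP(t_n)+O\Big(\sum_j|\lambda_j-z|^{-2}\Big).
\]
Multiply by $\overline{\cP(t_n)}$, take expectations and integrate by parts. There are no boundary terms, because $\varphi\varrho$ vanishes at $0$ and $1$. We have $|\varphi|\le1/\eta$ and $|\partial_jt_n|\le C/(n|\lambda_j-z|^2)$. So \eqref{stab} yields
\[
n^2\E|\cP(t_n)|^2\le\frac{Cn}\eta\E\big(|\cP(t_n)|L_+\big)+\frac C{\eta^2}\E L_+^2,
\]
and hence $\E|\cP(t_n)|^2\le C(n\eta)^{-2}\E L_+^2$. Both $L^2$ and $L_+^2$ are increasing in $L$, so $\E(L^2L_+^2)\ge\E L^2\,\E L_+^2$. The first bound in \eqref{stab} now gives $\E L^2\le C\kappa^2/(n^2\eta^4)$.
\end{proof}

\begin{lemma}\label{l:tr}
In the setting of Theorem~\ref{th1}, let $|\rho-r|\le c\delta$ with $c$ small. For $\ell\le4$,
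\[
h^\ell\,n^{-1}\tr\Phi^\ell=\phi_\ell+O_p(n^{-1}\delta^{-2\ell}),
\]
where $\phi_1=hf$ and, with all functions evaluated at $\rho$,
\begin{gather*}
\phi_2=\frac1\Delta,\qquad \phi_3=-\frac{\pi_3}{\Delta^3},\qquad \phi_4=\frac{2\pi_3^2-\Delta\pi_4}{\Delta^5},\\
\pi_3=\theta-v'\Delta,\qquad \pi_4=\frac{\rho\theta}{c_1}-v'\pi_3+v\Delta .
\end{gather*}
\end{lemma}

\begin{proof}
Let $z=\gamma(r)+c'\delta^2u$ with $c'$ small. With probability tending to one, all $\lambda_j^0$ are at distance at least $c'\delta^2$ from the disc $|u|\le1$. On this event the function $n\delta^2(1-u^2)^2(m_n-m)(z)$ is analytic in the disc. On the unit circle we have $|1-u^2|=2|\im u|$, so its modulus has bounded expectation by Lemma~\ref{l:jac}. Cauchy's formula gives, for $|u|\le1/2$,
\begin{equation}\label{mder}
m_n^{(\ell-1)}(z)-m^{(\ell-1)}(z)=O_p(n^{-1}\delta^{-2\ell}).
\end{equation}

We use the following quantitative form of asymptotic freeness. Let $A'$ be symmetric and $B'$ diagonal, both of size $p-k$ and bounded norm. Then the normalized trace of $(A'OB'O^\top)^\ell$ equals a universal polynomial in the first $\ell$ normalized moments of $A'$ and $B'$, plus an error that is $O(1/n)$ in $L^2$. The polynomial is homogeneous of degree $\ell$ in $B'$. The expectation is given by the Weingarten formula \cite{CS}, and the variance bound by concentration on the orthogonal group \cite[Section 4.4]{AGZ}.

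Apply this to \eqref{haar}, with $A'=S_0^{-1}$ and $B'=\delta^2\diag((\lambda_j^0-z)^{-1})$. The moments of $A'$ equal their Marchenko--Pastur values up to $O_p(1/n)$ \cite{BS}. The moments of $B'$ are given by \eqref{mder}. Hence
\[
n^{-1}\tr\Phi^\ell=f_\ell(z)+O_p(n^{-1}\delta^{-2\ell}).
\]
Here $f_\ell$ is analytic in $z$ and depends on $n$ only through $c_1$ and $c_2$, and $f_1=m/(1-c_1)=f$.

To identify $f_\ell$, we may hold $c_1$, $c_2$ and a real $z\in(d_+,1)$ fixed and let $n\to\infty$. The spectrum of $\Phi^{-1}=W_0(P_0-z)W_0^\top$ then stays away from zero. By the Marchenko--Pastur equation \cite{SB}, the limit $\mathfrak f(w)=f_1+f_2w+\cdots$ of $n^{-1}\tr(\Phi^{-1}-w)^{-1}$ satisfies
\[
w=-\frac{c_1}{\mathfrak f}+\frac{c_2}{(1-z)^{-1}+\mathfrak f}+\frac{1-c_2}{-z^{-1}+\mathfrak f}.
\]
Write $\mathfrak f=f+x/h$. By \eqref{Om}, the equation becomes
\[
\frac wh=\sum_{\ell\ge1}\pi_\ell x^{\ell-1},\qquad \pi_\ell=c_1(\rho/c_1)^\ell-c_2(\rho-1)^\ell-(1-c_2)(\rho+\beta)^\ell .
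\]
We have $\pi_1=0$ and $\pi_2=\Delta$. Since $\rho-1$ and $\rho+\beta$ are the roots of $x^2+v'x-v$,
\[
\pi_{\ell+2}+v'\pi_{\ell+1}-v\pi_\ell=(\rho/c_1)^{\ell-1}\theta .
\]
This gives the stated $\pi_3$ and $\pi_4$. Inverting the series gives $\phi_\ell=h^\ell f_\ell$. The formulas extend to complex $\rho$ by analyticity.
\end{proof}

\begin{lemma}\label{l:sig}
Let $\epsilon_a=\tilde x_a-\sqrt{r_a}\tilde y_a$, and let $Z$ be an independent $k\times k$ GOE matrix. The pair $\sqrt n\,\big(S-\Id,\ (1+\beta)B-\Id+R\big)$ is asymptotically centered Gaussian. Its covariances are, up to $o(1)$, those of the arrays
\[
\tilde x_a\tilde x_b\qquad\text{and}\qquad \epsilon_a\epsilon_b+\sqrt{\beta(1-r_a)(1-r_b)}\,Z_{ab}.
\]
\end{lemma}

\begin{proof}
Let $\Xi=X_1-R^{1/2}Y_1$, and let $Q$ be the projection onto $\ker Y_2$, which is independent of $(X_1,Y_1)$. Since $\E\epsilon_a\tilde y_b=0$, we have $\Xi QY_1^\top=O_p(n^{-1/2})$. Therefore
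\[
B=\Xi Q\Xi^\top-\Xi QY_1^\top(Y_1QY_1^\top)^{-1}Y_1Q\Xi^\top=\Xi Q\Xi^\top+O_p(n^{-1}).
\]
By the Sherman--Morrison formula and concentration of quadratic forms, $Q_{\mu\mu}-(1-c_2)\to0$ in probability. By exchangeability, $n^{-1}\sum_\mu(Q_{\mu\mu}-1+c_2)^2\to0$ in probability. Also $\tr Q=n-q+k$. So the diagonal of $Q$ contributes $(1-c_2)\Xi\Xi^\top+o_p(n^{-1/2})$ to $B$, and
\[
n^{-1}\sum_{\mu\ne\mu'}Q_{\mu\mu'}^2=c_2(1-c_2)+o_p(1).
\]

Condition on $Q$. A linear combination of the entries in question is now, up to $o_p(1)$, a martingale with increments
\[
n^{-1/2}\big(\mathfrak q_\mu+\epsilon(\mu)^\top C_0\,\mathfrak b_\mu\big),\qquad \mathfrak b_\mu=\sum_{\mu'<\mu}Q_{\mu\mu'}\epsilon(\mu').
\]
Here $C_0$ is a fixed matrix, $\epsilon(\mu)$ is the vector $(\epsilon_a)$ in observation $\mu$, and $\mathfrak q_\mu$ is a centered quadratic function of the signal in that observation. The increments have fourth moments $O(n^{-2})$. The sum of their conditional variances is $n^{-1}$ times a sum of quadratic polynomials in the $\mathfrak b_\mu$. It has variance $O(n^{-1}\log^4n)$, because the triangular part of $Q$ has norm $O(\log n)$. The martingale central limit theorem applies. The diagonal and off-diagonal parts are uncorrelated, and $(1+\beta)^2c_2(1-c_2)=\beta$. This gives the stated covariances.
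\end{proof}

In particular $\mathsf T=\mathsf T_0+O_p(n^{-1/2})$, where the $a$-th column of $\mathsf T_0$ is
\[
\mathsf t_a=\sqrt{1-c_2}\,\big(\sqrt{r_a+\beta}\,e_a,\ \sqrt{1-r_a}\,e_a\big).
\]
For different $a$, the vectors $\mathsf t_a$ and $\Omega\mathsf t_a$ lie in orthogonal coordinate planes. By \eqref{Om},
\begin{equation}\label{ta}
\mathsf t_a^\top\mathsf t_a=1,\qquad \mathsf t_a^\top\Omega\mathsf t_a=r_a-\rho,\qquad \mathsf t_a^\top\Omega^2\mathsf t_a=v_a(\rho).
\end{equation}

\subsection{Proof of Lemma~\ref{l:out}}

\textbf{Step 1. Expansion for Gaussian $W$.} Let $\rho=r+\delta u$, with a fixed complex $u$ of small modulus, and put $\cE_\ell=h^\ell K_\ell-\phi_\ell\Id$. We have $\|\Phi\|=O_p(\delta^{-2})$. By \eqref{haar} and \eqref{mder}, $n^{-1}\tr\Phi^*\Phi=O_p(\delta^{-1})$. The conditional variance of the quadratic forms and Lemma~\ref{l:tr} then give
\[
\cE_1=O_p(\Psi),\qquad \cE_2=O_p(\Psi\delta^{-2}).
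\]
The errors in Lemma~\ref{l:tr} are smaller than these bounds by the factor $\varepsilon_n$.

Now $(J^{-1}+K_1)^{-1}=h(\Omega-\Omega\cE_1\Omega)+O_p(\Psi^2)$. Insert this in \eqref{rep}, and use $\Omega^2=v'\Omega+v$ and $\phi_2=1/\Delta$. With $\cA_\ell=\mathsf T_0^\top\Omega\cE_\ell\Omega\mathsf T_0$ and $\cB=\mathsf T_0^\top\cE_1\Omega\mathsf T_0$, we obtain
\begin{equation}\label{lin}
\begin{aligned}
\cM&=(1-\rho)(S-\Id)-\big((1+\beta)B-\Id+R\big)-\cA_1+o_p(\Psi),\\
\cL&=(S-\Id)-(\cB+\cB^\top)+\frac{\Delta\cA_2-v'\cA_1}{v}+o_p(\varepsilon_n).
\end{aligned}
\end{equation}
In particular $\cM=O_p(\Psi)$ and $\cL=O_p(\varepsilon_n)$. The law of $F$ is invariant under left multiplication by orthogonal matrices. So $N_E=o_p(\|F\|^2)=o_p(\delta^{-1})$ if $\tr E=0$.

\textbf{Step 2. Covariances for Gaussian $W$.} Take $\rho=r$, so that $\Phi$ is real. Given its eigenvalues $\varphi_j$, the matrices $\cE_\ell$, $\ell=1,2$, equal $n^{-1}\sum_j(h\varphi_j)^\ell(\mathsf z_j\mathsf z_j^\top-\Id)$ up to negligible errors. Here the $\mathsf z_j$ are i.i.d.\ $\cN(0,\Id_{2k})$. After division by $\Psi$ and $\Psi\delta^{-2}$, respectively, all coefficients are $O_p(\varepsilon_n)$. By Lyapunov's theorem and Lemma~\ref{l:tr}, the normalized pair is asymptotically Gaussian, with covariances given by
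\[
n\Cov\big((\cE_\ell)_{ab},(\cE_{\ell'})_{a'b'}\big)=\phi_{\ell+\ell'}(\delta_{aa'}\delta_{bb'}+\delta_{ab'}\delta_{ba'}).
\]
It is independent of $(S,B)$.

By \eqref{ta} and Lemma~\ref{l:sig}, entries of \eqref{lin} with different unordered index pairs are asymptotically independent. For $a\in I$, the vectors $\mathsf t_a$ and $\Omega\mathsf t_a/\sqrt v$ are asymptotically orthonormal. For distinct $a,b\in I$, the asymptotic covariances of $\sqrt n(\cM_{ab},\cL_{ab})$ are therefore
\begin{align*}
&2r(1-r)^2+\beta(1-r)^2+v^2\phi_2=\sigma_{11},\\
&r(1-r)-v(\Delta\phi_3-v'\phi_2)=\sigma_{12},\\
&1+2v\phi_2+\Delta^2\phi_4-2\Delta v'\phi_3+v'^2\phi_2=\sigma_{22}.
\end{align*}
The last two equalities follow from $\pi_3+v'\Delta=\theta$ and
\[
\pi_3^2-\Delta\pi_4=\theta^2-(v'+r/c_1)\theta\Delta-v\Delta^2,\qquad v'+r/c_1=1-r+\alpha r-\beta .
\]
For $a=b$ and a Gaussian pair, all these covariances are doubled. A non-Gaussian pair adds $\mathfrak c^a$, because $(1-r_a)\tilde x_a^2-\epsilon_a^2=2\sqrt{r_a}\tilde x_a\tilde y_a-r_a(\tilde x_a^2+\tilde y_a^2)$. For $a\notin I$ and $b\in I$, the asymptotic variance of $\sqrt n\cM_{ab}$ is
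\[
(1-r)^2(2r_a-1)+(1+\beta)(1-r)(1-r_a)+v\,v_a(r)\phi_2=\omega_a .
\]
This proves (b) for Gaussian $W$.

The orders in (c) follow from $\Delta\asymp\delta$, $\theta\asymp1$ and $\sigma_{22}\ge1$. If $\delta\to0$, the matrix \eqref{covZ} has diagonal entries $1+\delta_{ab}$ and correlation $2^{-1/2}$. Suppose instead that $\delta$ is bounded below. Then the GOE term of Lemma~\ref{l:sig} in $\cM$, and the term $\cB+\cB^\top$ in $\cL$, have nondegenerate limits on $I\times I$. These limits are independent of each other and of the other terms. In both cases \eqref{covZ} is nonsingular.

\textbf{Step 3. General $W$.} For fixed small $u$ with $\im u>0$, the point $\gamma(r+\delta u)$ lies in $\mathcal D$. The matrices $\cM/\Psi$, $\cL/\varepsilon_n$ and $\delta N_E/\varepsilon_n$ are affine functions of $\cY$ with bounded linear part. By Step 1 and Lemma~\ref{l:comp}, the matrices $\cM/\delta$, $\cL$ and $\delta N_E$ tend to zero in probability at such points.

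At $z'=\gamma(r+\ii c_0\delta)$ it follows that $\|\im M(z')\|=O_p(\delta)$, while $\im z'\asymp\delta^2$. By Lemma~\ref{l:null}(a), with probability tending to one all $\lambda_j$ are at distance at least $c\delta^2$ from $\{\gamma(r+\delta u):|u|\le2c_0\}$. On this set, \eqref{normal} and \eqref{diff} give
\[
\|U\|^2+\|F\|^2=O_p(\delta^{-1}),\qquad M(z)-M(z')=O_p(\delta),
\]
uniformly. Thus $\cM/\delta$, $\cL$ and $\delta N_E$ are analytic in $|u|<2c_0$, with suprema that are bounded in probability. Vitali's theorem, applied along subsequences, proves (a). Hence \eqref{equi} holds for general $W$, and in particular for Gaussian $W$.

Finally let $\rho_*=r+\ii n^{-2/3}/\delta$. Then $\gamma(\rho_*)\in\mathcal D$ and $|\rho_*-r|=o(\Psi)$. By \eqref{equi}, part (b) at $r$ is equivalent to the same statement at $\rho_*$. Lemma~\ref{l:comp} transfers the latter from Gaussian to general $W$. \qed

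\subsection{Proof of Lemma~\ref{l:edge}}

\textbf{Step 1. The Airy--Green limit.} Let $W$ be Gaussian. Put $a_{j,n}=n^{2/3}(\lambda_j^0-d_+)/\tw$ and
\[
\cG_n^0(\zeta)=\sum_{j\le p-k}\frac{\mathsf z_j\mathsf z_j^\top}{\zeta-a_{j,n}}+\tw n^{1/3}m(d_+)\Id,
\]
with independent $\mathsf z_j\sim\cN(0,\Id_{2k})$. Differentiation gives $df/d\rho=1/(h_cv_c)$ at $\rho=r_c$. By \eqref{jouk} and \eqref{const}, it follows that $\tw n^{1/3}(m(z)-m(d_+))\to\sqrt\zeta$. For fixed $L\ge1$, Lemma~\ref{l:jac} at $\zeta=\ii L$ gives
\[
\tw n^{1/3}\big(\E|m_n-m|^2\big)^{1/2}\le C/L .
\]
Taking imaginary parts, and then using the conditional variance of $\cG_n^0$, we get
\begin{equation}\label{tail}
\limsup_n\E\sum_j|\ii L-a_{j,n}|^{-2}\le CL^{-1/2},\qquad
\limsup_n\E\big\|\cG_n^0(\ii L)+\sqrt{\ii L}\,\Id\big\|^2\le CL^{-1/2}.
\end{equation}
The first bound shows that the points with $|a_{j,n}|>L'$ contribute $O_p(L'^{-1/2})$ to $\cG^0_n(\zeta)-\cG^0_n(\ii L)$, for large $L'$. By Lemma~\ref{l:null}(a), this difference therefore converges in finite-dimensional distributions to the corresponding difference of the $2k\times2k$ version of \eqref{AG}. Now let $L\to\infty$, and use \eqref{AGinf} and the second bound in \eqref{tail}. We conclude that $\cG^0_n$ converges to that version of $\cG$, in finite-dimensional distributions on $\im\zeta>0$.

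\textbf{Step 2. Convergence of $\cG_n$ and $\cN_n$ for Gaussian $W$.} The matrix $O^\top S_0^{-1/2}W_1$ is independent of the $\lambda_j^0$, and its law is invariant under left multiplication by orthogonal matrices. Its Gram matrix is $c_1(1-c_1)^{-1}\Id+O_p(n^{-1/2})$. By polar decomposition we may write it as $n^{-1/2}(\mathsf z_1,\dots,\mathsf z_{p-k})^\top C_n$, where $C_n=(1-c_1)^{-1/2}\Id+O_p(n^{-1/2})$. Hence \eqref{haar} and \eqref{const} give
\[
K_1(z)=f(d_+)\Id-\frac{n^{-1/3}}{\tau h_cv_c}\,\cG_n^0(\zeta)+O_p(n^{-1/2}).
\]
The matrix $J$ differs from its value at $d_+$ by $O(n^{-2/3})$. Expanding \eqref{rep} yields
\[
\cG_n=O_0^\top\cG_n^0O_0+o_p(1),\qquad O_0=\Omega(r_c)\mathsf T_0\diag\big(v_a(r_c)^{-1/2}\big).
\]
By \eqref{ta}, $O_0$ has orthonormal columns. So $\cG_n$ converges to $\cG$ in finite-dimensional distributions on $\im\zeta>0$. By \eqref{diff} and \eqref{normal}, $\|U\|^2=O_p(n^{1/3})$ and $\cG_n=O_p(1)$ locally uniformly there. Thus $\cG_n'$ converges as well, jointly with $\cG_n$.

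Write $W=(WW^\top)^{1/2}Q_0$, where $WW^\top$ is independent of $Q_0$. The matrix $W^\top F=U-X_1^\top$ depends on $W$ only through $Q_0$. With $F_0=Q_0W^\top F$ we have $N=F_0^\top(WW^\top)^{-1}F_0$, and $F_0$ is independent of $WW^\top$. Therefore
\[
(1-c_1)N=F_0^\top F_0+o_p(n^{1/3})=U^\top U+o_p(n^{1/3})=-M'+o_p(n^{1/3}).
\]
By \eqref{const}, this says that $\cN_n=-\cG_n'+o_p(1)$.

\textbf{Step 3. General $W$ and the real axis.} For fixed $\zeta$ with $\im\zeta>0$ we have $z\in\mathcal D$ and $\Psi\asymp\kappa/\Psi\asymp n^{-1/3}$. By Lemma~\ref{l:comp}, $(\cG_n,\cN_n)$ converges to $(\cG,-\cG')$ in finite-dimensional distributions for general $W$. By Lemma~\ref{l:null}(a), the rescaled $\lambda_j$ converge in law to an Airy$_1$ process $(\fa_j')$. Pass to a subsequence along which the two converge jointly, with $\zeta$ in a countable dense set, and take a Skorokhod coupling.

By \eqref{diff} and \eqref{normal}, $\cG_n$ and $\cN_n$ are almost surely locally uniformly bounded on the connected set $\mathbb C\setminus\{\fa_j'\}$. By Vitali's theorem they converge locally uniformly there. So $\cG$ is analytic on this set, and $\{\fa_j\}\subset\{\fa_j'\}$. In particular $\fa_j\le\fa_j'$. These two variables have the same law, so they are almost surely equal. \qed

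\subsection{Proof of Lemma~\ref{l:zeros}}

Let $\ell=|\cC|$, and restrict all $g_j$ to the coordinates in $\cC$. The matrix $\im\cF$ is definite off the real axis, and $\cF'$ is negative definite on the real axis away from the poles. Hence the zeros are real. By \eqref{AGinf}, they are bounded above.

Condition on everything except $g_1,\dots,g_\ell$. For real $\zeta$ that is not a pole, the map
\[
(g_1,\dots,g_\ell)\mapsto\sum_{j\le\ell}\frac{g_jg_j^\top}{\zeta-\fa_j}
\]
is a submersion into the symmetric matrices wherever its arguments are linearly independent. The symmetric matrices of corank $s\ge2$ form a submanifold of codimension $s(s+1)/2\ge3$. So the pairs $((g_1,\dots,g_\ell),\zeta)$ for which $\cF(\zeta)$ has corank $s$ form a submanifold of codimension at least three. Its projection along $\zeta$ has Lebesgue measure zero. Hence all kernels are almost surely one-dimensional.

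The same submersion argument, with $\ell$ indices different from $j$, shows that the regular part of $\cF$ at $\fa_j$ has a density conditionally on $g_j$. Its compression to $g_j^\perp$ is thus almost surely invertible. So $\det\cF$ has a simple pole at $\fa_j$, and $n_+(\cF(\zeta))$ drops by one as $\zeta$ decreases through $\fa_j$. As $\zeta$ decreases through a zero, $n_+(\cF(\zeta))$ increases by one. Both sides of \eqref{count} vanish for large $\zeta$, by \eqref{AGinf}. This proves \eqref{count}, which also shows that there are infinitely many zeros. \qed

\section{Proof of Lemma~\ref{l:comp}}\label{s:comp}

We interpolate and use the cumulant expansion, as in \cite{LP}. The third-order term is handled by summing the resolvent entries against a fixed vector, a standard device in the proofs of isotropic local laws. Put
\[
G=\begin{pmatrix}0&W\\W^\top&(z-P)^{-1}\end{pmatrix}^{-1},\qquad K=\kappa\,G(E\oplus0)G .
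\]
Let $i$ denote an index in the first block, $\mu$ an index in the second, and $a,b$ indices in either. Let $s,s'$ denote rows of $X_1$, embedded as vectors in the second block, and write $G_{as}=e_a^\top Gs$, and so on. By block inversion, the entries of $M$ are $-G_{ss'}$, and those of $\kappa N_E$ are $K_{ss'}$. So $\cY$ consists of the real and imaginary parts of $-G_{ss'}/\Psi$ and $K_{ss'}/\Psi$.

\textbf{Step 1. Resolvent bounds.} We claim that, for deterministic unit vectors $u$,
\begin{equation}\label{ll}
G_{ab}-\delta_{ab}\Pi_{aa}\prec\Psi,\qquad G_{us}\prec\Psi,\qquad \|G\|\prec\kappa^{-1},
\end{equation}
where $\Pi_{aa}$ is bounded, deterministic and constant on each block.

Let $\mathbb G$ be the matrix of Lemma~\ref{l:null}(b) for $(W,Y_2)$. It is independent of $(X_1,Y_1)$. Let $\mathsf y$ be $Y_1^\top$, embedded in its fourth block. Two Schur complements show that $G$ is the restriction to blocks $1$ and $3$ of
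\[
\mathbb G-\mathbb G\mathsf y(\mathsf y^\top\mathbb G\mathsf y)^{-1}\mathsf y^\top\mathbb G .
\]
The first adjoins the rows $Y_1$ to $Y_2$. The second eliminates blocks $2$ and $4$, which leaves $(z-P)^{-1}$ in block $3$.

Apply Lemma~\ref{l:null}(b) conditionally on $(X_1,Y_1)$. The entries of $s$ are independent and centered, so $u^\top\Pi s\prec n^{-1/2}$, and likewise $u^\top\Pi\mathsf y\prec n^{-1/2}$. Thus
\[
u^\top\mathbb Gs\prec\Psi,\qquad u^\top\mathbb G\mathsf y\prec\Psi,\qquad \mathsf y^\top\mathbb Gs\prec1,\qquad (\mathsf y^\top\mathbb G\mathsf y)^{-1}\prec1 .
\]
This gives the first two bounds in \eqref{ll}. The third follows from $\|G\|\le C/\min_j|z-\lambda_j|$, Lemma~\ref{l:null}(a) for $(W,Y)$, and $\im z\ge cn^{-2/3}$.

On $\mathcal D$ we have $cn^{-1/2}\le\Psi\le Cn^{-1/3}$ and $\kappa n\Psi^2=\sqrt\kappa\le C$. From \eqref{ll}, $\|Ge_a\|+\|Gs\|\prec\sqrt n\Psi$. Consequently
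\begin{equation}\label{Kb}
|K_{ab}|+|K_{as}|\prec1,\qquad \|Ke_a\|+\|Ks\|\prec\sqrt n\Psi .
\end{equation}

To control expectations on exceptional events, replace the zero block in the definition of $G$ by $-\ii n^{-10}\Id$. This changes $G$ by $O_\prec(n^{-8})$ in norm. It also gives $\|G\|\le n^{10}$ deterministically for large $n$, since $\im(z-P)^{-1}$ is negative definite. All bounds of the form $\prec$ below can therefore be used inside expectations.

\textbf{Step 2. Derivatives.} Let $\partial=\partial/\partial W_{i\mu}$, and let $a\mapsto\bar a$ exchange $i$ and $\mu$. The $\ell$-th derivative of $G_{ss'}/\Psi$ is a linear combination of the products
\begin{equation}\label{path}
\Psi^{-1}G_{sa_1}G_{\bar a_1a_2}\cdots G_{\bar a_\ell s'},\qquad a_1,\dots,a_\ell\in\{i,\mu\}.
\end{equation}
For $K_{ss'}/\Psi$ the same holds with exactly one factor $G$ replaced by $K$. We write the estimates for one pair $(z,E)$. For several pairs, add the corresponding quantities $\Upsilon_{i\mu}$ and use the largest $\Psi$. Put
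\[
\Upsilon_{i\mu}=\Psi+|K_{i\mu}|+\sum_s\big(|K_{is}|+|K_{\mu s}|\big).
\]
By \eqref{ll} and \eqref{Kb}, for $1\le\ell\le5$,
\begin{equation}\label{ups}
\partial^\ell\cY\prec\Upsilon_{i\mu}\prec1,\qquad \sum_{i,\mu}\Upsilon_{i\mu}^2\prec n^2\Psi^2 .
\end{equation}

Let $\mathfrak k_\ell(i)$ be the $\ell$-th cumulant of $\sqrt nW_{i\mu}$. It does not depend on $\mu$. We claim that
\begin{equation}\label{third}
\sum_{i,\mu}\mathfrak k_3(i)\,\partial^3\cY\prec n^2\Psi^2 .
\end{equation}
If one of the two middle factors in \eqref{path} is off-diagonal, the product is $O_\prec(\Upsilon_{i\mu}^2)$, and \eqref{ups} applies. Otherwise the product is $\Psi^{-1}G_{si}G_{\mu\mu}G_{ii}G_{\mu s'}$, up to exchanging $s$ and $s'$ and replacing at most one $G$ by $K$. Its sum then factorizes as
\[
\Psi^{-1}\Big(\sum_i\mathfrak k_3(i)G_{si}G_{ii}\Big)\Big(\sum_\mu G_{\mu\mu}G_{\mu s'}\Big).
\]
Each bracket is $O_\prec(n\Psi)$, by \eqref{ll} and \eqref{Kb}. At least one of them contains no $K$. In that bracket, replace $G_{aa}$ by the constant $\Pi_{aa}$, at a cost of $O_\prec(n\Psi^2)$. What remains is a bounded multiple of $G_{us}$ or $G_{us'}$, for a deterministic $u$ of norm $O(\sqrt n)$. It is $O_\prec(\sqrt n\Psi)$, and hence $O_\prec(n\Psi^2)$. This proves \eqref{third}.

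\textbf{Step 3. Interpolation.} Let $W^{\mathrm G}$ be the Gaussian matrix, and put $W^t=\sqrt t\,W+\sqrt{1-t}\,W^{\mathrm G}$. The preceding bounds hold for $W^t$, uniformly in $t\in[0,1]$. The cumulant expansion reads
\[
\E\,x\phi(x)=\sum_{\ell=1}^4\frac{\mathfrak k_\ell(x)}{(\ell-1)!}\E\phi^{(\ell-1)}(x)+\text{remainder},
\]
where the remainder is controlled by $\E|x|^5$ and $\sup|\phi^{(4)}|$. Apply it to each entry of $W$, and apply Stein's identity to each entry of $W^{\mathrm G}$. The second-order terms cancel, and
\begin{equation}\label{flow}
\frac d{dt}\E H_n(\cY)=\sum_{\ell=3}^4\frac{t^{\ell/2-1}n^{-\ell/2}}{2(\ell-1)!}\sum_{i,\mu}\mathfrak k_\ell(i)\,\E\,\partial^\ell H_n(\cY)+O(n^{-1/2+\epsilon}).
\end{equation}
To justify the error term, note that $W_{i\mu}\prec n^{-1/2}$. Changing this entry by such an amount changes $G$ by $G(e_i,e_\mu)\,C_1\,(e_i,e_\mu)^\top G$, with a $2\times2$ matrix $C_1\prec n^{-1/2}$. For $a,b\in\{i,\mu\}$, this preserves the bounds
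\[
G_{ab}\prec1,\qquad G_{as}\prec\Psi,\qquad \|Ge_a\|+\|Gs\|\prec\sqrt n\Psi .
\]
These imply $\partial^5H_n(\cY)\prec1$, uniformly over the change. Each of the $O(n^2)$ remainders is thus $O(n^{-5/2+\epsilon})$.

By \eqref{ups}, the term with $\ell=4$ in \eqref{flow} is controlled by $n^{-2}\sum_{i,\mu}\Upsilon_{i\mu}\prec\Psi$. For $\ell=3$ use the chain rule. The terms containing at least two derivatives of $H_n$ are $O_\prec(\Upsilon_{i\mu}^2)$. The remaining term is $\nabla H_n(\cY)\cdot\partial^3\cY$, and its first factor does not depend on $(i,\mu)$, so \eqref{third} applies. The total is $O_\prec(n^{1/2}\Psi^2)=O_\prec(n^{-1/6})$. Integrating over $t$ proves the lemma. \qed

\section{Proofs of the Corollaries and of Proposition~\ref{pro1}}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Parts (i) and (ii) are Theorem~\ref{th2} with $k=1$. For (iii), argue along subsequences. Theorem~\ref{th1} gives $\hat r_i-r=O_p(\Psi)$ and $T_i/d(\hat r_i)-1=O_p(\varepsilon_n)$. Since $d\asymp\delta^{-1}$ and $d''=O(\delta^{-3})$,
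\[
T_i-d=d'(\hat r_i-r)+d\Big(\frac{T_i}{d(\hat r_i)}-1\Big)+O_p(d\varepsilon_n^2).
\]
By Lemma~\ref{l:out}(c), $\sigma/\sqrt n\asymp d\varepsilon_n$. Hence $\sqrt n(T_i-d)/\sigma\toD\cN(0,1)$. Now apply the delta method to $1/(1+T_i)$. If there are other spikes at a fixed distance, then $\xi_{ii}^2=1-O_p(\Psi^2)$. This factor is negligible, because $\Psi^2=o(\varepsilon_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Write $W=\Gamma S^{-1/2}X_1+\tilde W$, where $\tilde WX_1^\top=0$. Then $\Gamma\sim\cN(0,\Id/n)$ is independent of $(\tilde W,X_1,Y)$. Rescale $\nu_1$ to $(y_1,y_2)\in\mathbb R\times\mathbb R^{p-1}$, so that the variate
\[
X_1^\top(y_1+S^{-1/2}\Gamma^\top y_2)+\tilde W^\top y_2
\]
has length one. This variate depends only on the row spaces of $X$ and $Y$. So, apart from the random sign, both $\vartheta$ and $y_2$ are functions of $(\tilde W,X_1,Y)$. It follows that
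\[
y_1=S^{-1/2}\big(\cos\vartheta-n^{-1/2}\|y_2\|\,\mathsf g\big),
\]
with $\mathsf g\sim\cN(0,1)$ independent of $(\vartheta,S,y_2)$. We have $S\to1$ in probability. By \eqref{length} and Corollary~\ref{cor1}, $y_1\to0$ and $(1-c_1)\|y_2\|^2\to1$ in probability. Thus
\[
\langle u_1,\nu_1\rangle=(1+o_p(1))\big(\sqrt{1-c_1}\cos\vartheta-n^{-1/2}\mathsf g\big)+o_p(n^{-1/2}).
\]
In the critical case the term with $\mathsf g$ is negligible. In the subcritical case let $a_n^2=1+v(r)/(r_c-r)^2$, which is bounded away from one. By Theorem~\ref{th2},
\[
\big(\sqrt{n(1-c_1)}\cos\vartheta-\mathsf g\big)/a_n\toD\cN(0,1).
\]
Divide the characteristic function by that of $\mathsf g/a_n$. This gives $\sqrt{n(1-c_1)/(a_n^2-1)}\,\cos\vartheta\toD\cN(0,1)$, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
In canonical coordinates, the Euclidean inner product has the matrix $\mathsf E=A_x^{-1}A_x^{-\top}$. Here $\tr\mathsf E=\tr\Sigma_{xx}^{-1}$ and $\mathsf E_{ii}=\|u_i\|^2$. By Theorem~\ref{th1}, the sample direction in these coordinates is proportional to $(e_i+o_p(1),y)$, where $y=\pm F(l_i)\xi_i$ and $\|y\|^2=d(r_i)+o_p(1)$. Apply Lemma~\ref{l:out}(a) to the traceless parts of $\mathsf E_{22}$ and $\mathsf E_{21}\mathsf E_{12}$, where the subscripts denote the signal and noise blocks. This gives
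\[
y^\top\mathsf E_{22}y=d(r_i)\,p^{-1}\tr\mathsf E+o_p(1),\qquad \mathsf E_{12}y=o_p(1).
\]
So the squared cosine is $\mathsf E_{ii}/(\mathsf E_{ii}+d(r_i)p^{-1}\tr\mathsf E)+o_p(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro1}]
We have $\mathfrak c^i_{22}=\E\tilde x_i^4-3$ and $T_i/d(\hat r_i)-1=O_p(\varepsilon_n)=o_p(1)$. Theorem~\ref{th1} and Lemma~\ref{l:out}(c) therefore give the statement with $\sigma_{22}(r)$ in place of $\sigma_{22}(\hat r_i)$. Since $\hat r_i-r=o_p(\delta)$, formula \eqref{sig} shows that $\sigma_{22}(\hat r_i)/\sigma_{22}(r)\to1$ in probability. The interval follows from $\|\varpi_i\|^2=1/(1+T_i)$.
\end{proof}

\end{document}
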